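# Long Berge paths from a prescribed edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zhang proved that $\sum_e 1/f_r(p(e))\le n$ in every $n$-vertex $r$-graph, where $p(e)$ is the length of a longest Berge path containing $e$. We strengthen this in two ways. First, in a connected $r$-graph $H$ with $r\ge3$, every single term of the sum is at most $n/|H|$. Second, the inequality remains true when only paths *starting* with $e$ are allowed. We also determine, for all $r\ge 3$ and $k\ge2$, the optimal density that forces every edge of a connected $r$-graph to start a path of length $k+1$. Finally, we localize the Füredi–Kostochka–Luo theorem on Berge cycles.

## 1. Introduction

Let $H$ be a simple $r$-uniform hypergraph ($r$-graph) with $n$ vertices and $|H|$ edges. A (Berge) *path* of length $k$ is a sequence $v_0,e_1,v_1,\dots,e_k,v_k$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$. It *starts with* $e_1$. Cycles, of length at least 2, are defined similarly, and $V(C)$ is the set of defining vertices of a cycle $C$. For an edge $e$, let

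- $p(e)$ be the maximum length of a path containing $e$;
- $q(e)$ be the maximum length of a path starting with $e$;
- $c(e)$ be the maximum length of a cycle containing $e$, or $0$ if there is none.

Then $c(e)-1\le q(e)\le p(e)$, and $q(e)$ can be about half of $p(e)$. Define the strictly increasing function
$$
f_r(1)=\frac1r,\qquad f_r(k)=\frac{k}{r+1}\ \ (2\le k<r),\qquad f_r(k)=\frac1r\binom{k}{r-1}=\frac1{k+1}\binom{k+1}{r}\ \ (k\ge r).
$$

### Previous results

An $r$-graph with no path longer than $k$ has at most $f_r(k)n$ edges. This is due to Erdős and Gallai [6] for graphs, and to Győri, Katona and Lemons [10] and Davoodi, Győri, Methuku and Tompkins [4] for hypergraphs. Malec and Tompkins [15] for $r=2$, and Zhao and Zhang [19] for $r\ge3$, proved the localized form
$$
\sum_{e\in H}\frac1{f_r(p(e))}\le n. \tag{1}
$$

For graphs there are also localizations for cycles [20], cliques [11] and vertices [1]. Li and Ning [13] proved a weighted version and a version for paths from one fixed vertex. For hypergraphs, recent work determines the exact Turán number of Berge paths [3] and, for large $n$, the connected Turán number [14, 18, 21]. These Turán results forbid long paths everywhere, rather than at a prescribed edge. To my knowledge, (1) is the strongest known localized inequality for Berge paths.

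### New results

Inequality (1) says that the harmonic mean of the numbers $f_r(p(e))$ is at least $|H|/n$. We replace the mean by the minimum.

**Theorem 1.** Let $r\ge3$, let $H$ be a connected $n$-vertex $r$-graph, and let $e$ be any edge. Then:

(a) $|H|\le f_r(p(e))\,n$.

(b) $|H|\le f_r(q(e))\,n$, unless $r=3$ and $q(e)\in\{4,6,8\}$.

All three exceptions in (b) occur, and (a) is false for $r=2$.

Applying (a) to each component gives (1). Theorem 1 rests on a sharper result. Put
$$
\gamma_r(k)=\begin{cases}
1/(r-1), & k=2,\\
(k-1)/r, & 3\le k<r,\\
1, & k=r,\\
\max\left\{\frac1{k-1}\binom kr,\ \binom{\lfloor k/2\rfloor+1}{r-1}\right\}, & k>r.
\end{cases}
$$

**Theorem 2.** Let $r\ge3$, $k\ge2$ and $n\ge k+2$. If a connected $n$-vertex $r$-graph has more than $1+\gamma_r(k)(n-1)$ edges, then every edge starts a path of length $k+1$. The coefficient $\gamma_r(k)$ is best possible for every $r$ and $k$.

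In the summed inequality, $p$ can be replaced by $q$ without exceptions, including for graphs.

**Theorem 3.** For $r\ge2$, every $n$-vertex $r$-graph satisfies
$$\sum_{e\in H}\frac1{f_r(q(e))}\le n.$$
Equality holds if and only if each component is either a complete $r$-graph on at least $r$ vertices, or has $r+1$ vertices and between $2$ and $r-1$ edges.

**Theorem 4.** Let $r\ge3$ and $\hat c(e)=\max\{c(e),r+2\}$. Every $n$-vertex $r$-graph satisfies
$$\sum_{e\in H}\frac{\hat c(e)-1}{\binom{\hat c(e)}{r}}\le n-1.$$

Equality holds in Theorem 4 for complete $r$-graphs of any orders at least $r+2$, glued at cut vertices in a tree-like way. The theorem contains the bound of Füredi, Kostochka and Luo [8]: if no cycle is longer than $k$, where $k\ge r+2$, then $|H|\le\frac{n-1}{k-1}\binom kr$.

## 2. Tools

We use the following published results.

- **(T1)** [5] A 2-connected graph with $N$ vertices and minimum degree $\delta$ has a cycle of length at least $\min\{N,2\delta\}$.
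- **(T2)** [6] If all vertices of a 2-connected graph other than $a,b$ have degree at least $\delta$, there is an $a$–$b$ path of length at least $\delta$.
- **(T3)** [17] In an $N$-vertex graph of minimum degree at least $(N+1)/2$, any two vertices are joined by a Hamilton path.
- **(T4)** [2] If a longest cycle $C$ of an $N$-vertex graph has length $c$, then at most $c(N-c)/2$ edges have an end outside $V(C)$.
- **(T5)** [20], see also [13]. Every $N$-vertex graph satisfies $\sum_e 2/\max\{c(e),2\}\le N-1$.
- **(T6)** [12] For $4\le k<r$, an $n$-vertex $r$-graph with no cycle of length at least $k$ has at most $(k-1)(n-1)/r$ edges.
- **(T7)** [7] For $r\ge3$, an $n$-vertex $r$-graph has at most $n-1$ edges if no cycle is longer than $r$, and at most $\frac{r+1}{r}(n-1)$ edges if no cycle is longer than $r+1$.

The *incidence graph* of $H$ joins each vertex to the edges containing it. An *exit* from a vertex set $U$ is an edge meeting both $U$ and its complement. We write $H-e$ for $H$ with the edge $e$ removed and all vertices kept. For $r\ge3$ and $s\ge2$, put
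$$\lambda(s)=\binom sr\Big/\binom s2=\binom{s-2}{r-2}\Big/\binom r2 .$$
This function is nondecreasing, with $\lambda(r+2)=1$ and $\lambda(r+3)=(r+1)/3$.

For an $r$-graph $F$, an *$F$-labelled graph* is a simple graph $G$ on $V(F)$ with an injection $\eta:E(G)\to F$ such that $\{x,y\}\subseteq\eta(xy)$. Paths and cycles of $G$ give paths and cycles of $F$. The next lemma is a form of the red–blue reduction of [8, 9].

**Lemma 5.** There is an $F$-labelled graph, with edges coloured red and blue, such that every edge of $F$ that does not label a red edge spans a blue clique.

*Proof.* Form the bipartite containment graph between edges of $F$ and pairs of vertices. A maximum matching defines $G$ and $\eta$. By König's theorem, some vertex cover consists of exactly one end of each matching edge. Colour a matched pair blue if it is in the cover, and red otherwise. An edge of $F$ that labels no red pair is outside the cover, so all its pairs are in the cover. ∎

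## 3. Proof of Theorem 2

### 3.1 Constructions

Take many copies of an $r$-graph $B$ and one further edge $e$, all sharing one vertex and otherwise disjoint. A path starting with $e$ enters at most one copy. Let $B$ be a single edge if $k=2$, any $k-1$ edges on $r+1$ vertices if $3\le k<r$, and the complete $r$-graph on $k$ vertices if $k>r$. Then $q(e)\le k$, and $|H|/n$ tends to $\frac1{r-1}$, $\frac{k-1}r$ and $\frac1{k-1}\binom kr$ respectively.

For $k=r$, take all $r$-sets containing a fixed $(r-1)$-set. Internal vertices of paths lie in that set, so no path is longer than $r$. Here $|H|/n\to1$.

From now on write $d=\lfloor k/2\rfloor+1$. The term $\binom d{r-1}$ matters only if $d\ge r$. In that case fix a $d$-set $A$, take all $r$-sets with at least $r-1$ vertices in $A$, and choose $e\subseteq A$. A path starting with $e$ begins with two vertices of $A$ and has no two consecutive vertices outside $A$. So $q(e)\le 2d-2\le k$, while $|H|/n\to\binom d{r-1}$.

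Thus $\gamma_r(k)$ cannot be lowered.

### 3.2 Cycles avoiding the prescribed edge

For the rest of Section 3, $H$ is connected, $n\ge k+2$, and $q(e)\le k$. We must prove that $|H-e|\le\gamma_r(k)(n-1)$.

**Lemma 6.**

(i) If $k<r$, no path of the incidence graph starting at $e$ contains $k+1$ edges of $H$, and $H-e$ has no cycle of length at least $k$.

(ii) Every cycle $C$ of $H-e$ longer than $k$ satisfies $e\subseteq V(C)$.

(iii) If $k\le2r-3$, no cycle of $H-e$ is longer than $k+1$.

*Proof.* Given a cycle $C$ of $H-e$ of length $c$, take a shortest path in the incidence graph from $e$ to $C$. Continue it around $C$ through all its vertices and edges, and call the resulting path $R$.

(i) Suppose $e,v_1,e_1,\dots,v_k,e_k$ is such a path, and let $W=\{v_1,\dots,v_k\}$. The sets $e\setminus W$ and $e_k\setminus W$ are nonempty, and their union has at least $r+1-k\ge2$ elements. Choosing distinct end vertices from them gives $q(e)>k$. The second assertion follows because $R$ contains at least $c+1$ edges of $H$.

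(ii) Suppose $e\not\subseteq V(C)$. If $e$ meets $V(C)$, the vertices of $H$ on $R$ are those of $C$. Otherwise $R$ contains just one vertex of $e$. In either case some $u\in e$ is not on $R$. Prepending $u$ gives $q(e)\ge c$.

(iii) Suppose $c\ge k+2$. By (ii), two vertices of $e$ are at distance at most $\lfloor c/r\rfloor$ along $C$. Replacing this arc by $e$ shows that
$$q(e)\ge c(e)-1\ge c-\lfloor c/r\rfloor\ge k+2-\lfloor (k+2)/r\rfloor\ge k+1. \qquad ∎$$

We also use the following observation.

**(O)** Suppose $C$ is a cycle of length $k+1$ in $H-e$, and an edge $h$ of $C$ is an exit from $V(C)$. Then $e$ contains neither the first pair nor the last pair of vertices of the path $C-h$.

Otherwise, start with $e$ on that pair, follow $C-h$, and leave $V(C)$ through $h$. This path has length $k+1$.

### 3.3 The case $k\le r$

If $k=2$, Lemma 6(i) shows that the incidence graph of $H-e$ is a forest. If it has $t$ components, then
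$$|H-e|=\frac{n-t}{r-1}. \tag{2}$$

If $4\le k<r$, apply Lemma 6(i) and (T6).

If $k=3<r$, it suffices to show that an $r$-graph with no cycle longer than 2 has at most $2(n-1)/r$ edges. We use induction on $n\ge1$, and may assume there is an edge. Choose an incidence path $e_1,v_1,\dots,v_{j-1},e_j$ with $j$ maximum. The set $S=e_j\setminus\{v_{j-1},v_{j-2}\}$, with undefined terms omitted, avoids the path. Its vertices lie in no edges other than $e_{j-1},e_j$.

- If $j=1$ or $S\cap e_{j-1}=\emptyset$, delete $r-2\ge r/2$ vertices of $S$. This removes one edge.
- Otherwise a vertex of $S\cap e_{j-1}$ can replace $v_{j-1}$, so the vertices of $e_j\setminus\{v_{j-2}\}$ lie only in $e_{j-1},e_j$. If $v_{j-2}\in e_j$, we can interchange these two edges, so the same holds for $e_{j-1}\setminus\{v_{j-2}\}$. Either way, we can delete $r$ vertices and lose only two edges.

At least one vertex remains in both cases, so induction applies.

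Finally let $k=r$, and suppose $H-e$ has a cycle $C$ longer than $r$. By Lemma 6, $C$ has length $r+1$ and $e\subseteq V(C)$. The set $V(C)$ has only $r$ other $r$-subsets, so some edge of $C$ is an exit. This contradicts (O), because $e$ misses only one of the $r+1\ge4$ vertices. Now apply (T7).

### 3.4 The case $k=r+1$, $r\ge4$

By (T7) and Lemma 6, it suffices to exclude a cycle $C$ of $H-e$ of length $r+2$ with $e\subseteq U=V(C)$. Suppose there is one. Since $n>|U|$, there is an exit $h$ from $U$. Choose $h$ on $C$ if possible.

- If $h$ is on $C$, write $C-h$ as $x_1,a_1,x_2,\dots,a_{m-1},x_m$, where $m=r+2$.
- Otherwise all edges of $C$ lie in $U$. Choose $y\in h\cap U$ and write $C$ as $y,a_0,x_1,a_1,\dots,x_m,a_m,y$, where $m=r+1$.

Consider a path on $\{x_1,\dots,x_m\}$ that starts with $e$ and otherwise uses only $a_1,\dots,a_{m-1}$. It cannot end at $x_1$ or $x_m$, since it would extend through $h$ (via $y$ in the second case) to length $k+1$. In the second case, this also excludes paths that use $a_0$ and end at $x_m$.

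It follows that $U\setminus e=\{\alpha,\beta\}$ with $\alpha\in\{x_1,x_2\}$ and $\beta\in\{x_{m-1},x_m\}$. For $3\le j<m$ with $x_j\in e$, define a path on $\{x_1,\dots,x_j\}$ ending at $\alpha$:
$$Q_j=\begin{cases}x_j,e,x_{j-1},a_{j-2},\dots,a_1,x_1,&\alpha=x_1,\\ x_1,e,x_j,a_{j-1},\dots,a_2,x_2,&\alpha=x_2.\end{cases}$$
This path cannot be continued through $x_{j+1},\dots,x_m$. Using also the symmetry that reverses the indices, we obtain
$$\alpha\notin a_j\ \ (3\le j\le m-2),\qquad \beta\notin a_j\ \ (2\le j\le m-3), \tag{3}$$
$$x_{j+1}\notin a_1\quad\text{if $\alpha=x_2$ and $Q_j$ is defined.} \tag{4}$$

Suppose $m\ge6$. By (3), $a_3$ avoids $\alpha$ and $\beta$. As $a_3\ne e$, it is an exit, so $h$ is on $C$. Applying (O) to $a_3$ forces $\alpha=x_2$, $\beta=x_5$ and $m=6$. Since $x_6,x_1\in e$, (O) also gives $a_1\subseteq U$. By (4), $a_1=\{x_1,x_2,x_3,x_6\}$. But then
$$x_1,e,x_3,a_2,x_2,a_1,x_6,a_5,x_5,a_4,x_4$$
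extends through the exit $a_3$, a contradiction.

So $m=5$, $r=4$, and all the $a_i$ lie in $U$. Up to symmetry there are three cases.

1. $(\alpha,\beta)=(x_1,x_5)$. Continuing $Q_3$ and $Q_4$ through $a_0$ shows that $x_4,x_5\notin a_0$. Thus $a_0=\{y,x_1,x_2,x_3\}$, and $a_0$ can replace $a_1$ in $Q_3$ and $Q_4$. This shows that $x_4,x_5\notin a_1$. So $a_0=a_1$, a contradiction.

2. $(\alpha,\beta)=(x_2,x_5)$. By (3) and (4), $x_4,x_5\notin a_1$ and $x_5\notin a_2$. The path $x_3,e,x_1,a_1,x_2,a_2,x_4,a_4,x_5$ is forbidden, so $x_4\notin a_2$. Thus $a_1=a_2$, a contradiction.

3. $(\alpha,\beta)=(x_2,x_4)$. By (3) and (4), $a_1$ and $a_2$ avoid $x_4$. Each therefore misses exactly one vertex of $e$, and they miss different ones. So any two vertices of $e$ are joined through $x_2$ by $a_1,a_2$ in some order. The same holds for $x_4$ and $a_3,a_4$. Hence there is a path starting with $e$ with vertex sequence $x_1,x_3,x_2,x_5,x_4,y$. It extends through $h$, a contradiction.

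### 3.5 Cores

Now let $k>r$. Apply Lemma 5 to $H-e$ to obtain $G$. The *support* of an edge $h\in H-e$ is the red pair it labels, if there is one, and $h$ itself otherwise. Every support is a clique of $G$. Let $\omega(X)$ count the edges of $H-e$ whose support lies in $X$. Counting blue pairs in blue $r$-cliques gives, for $|X|\ge2$,
$$\omega(X)\le\max\{1,\lambda(|X|)\}\,|E(G[X])|. \tag{5}$$

For an integer $D\ge\lfloor k/2\rfloor$, call $X$ a *$D$-core* if $|X|>k$ and $G[X]$ is 2-connected with minimum degree greater than $D$. By (T1), a $D$-core contains a cycle longer than $k$. By Lemma 6(ii), it contains $e$.

**Lemma 7.** Let $\gamma\ge\max\{\frac k2,\frac1{k-1}\binom kr,D,\binom D{r-1}\}$ and $\theta\ge0$. If every $D$-core satisfies $\omega(X)\le\gamma(|X|-1)+\theta$, then $|H-e|\le\gamma(n-1)+\theta$.

*Proof.* We prove by induction that $\omega(X)\le\gamma(|X|-1)+\theta\,\mathbf 1_{e\subseteq X}$ for all nonempty $X$. For $|X|\le k$ this follows from (5). For cores it is the hypothesis.

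Suppose a vertex has degree at most $D$ in $G[X]$, with $j$ blue edges. Deleting it lowers $\omega$ by at most $D-j+\binom j{r-1}$. By convexity in $j$, this is at most $\max\{D,\binom D{r-1}\}\le\gamma$.

In the remaining case $G[X]$ is not 2-connected. Write $X=X_1\cup X_2$ with proper subsets $X_1,X_2$ such that $|X_1\cap X_2|\le1$ and every edge of $G[X]$ lies in one of them. Then $\omega(X)=\omega(X_1)+\omega(X_2)$, and at most one $X_i$ contains $e$. ∎

**Lemma 8.** There is no $d$-core.

*Proof.* Suppose $X$ is one, and let $J=G[X]$. Note that $d\ge3$ and $2d\ge k+1$.

*Case 1: $|X|\ge k+2$.* If $J-u$ were 2-connected for some $u\in e$, then (T1) would give a cycle longer than $k$ avoiding $u$, contrary to Lemma 6(ii). So every vertex of $e$ lies in a 2-vertex cut of $J$.

Call a component of $J-T$, where $T$ is a 2-vertex cut, a *fragment*. It has neighbours at both vertices of $T$. We claim that an inclusion-minimal fragment $K$, with cut $T=\{a,b\}$, meets no 2-vertex cut. Suppose $\{x,y\}$ is a cut with $x\in K$.

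- If $y\in K\cup T$, then $J-(K\cup\{y\})$ is connected. So some component of $J-\{x,y\}$ lies in $K-x$.
- Otherwise take a component of $K-x$, which exists because $x$ has degree at least 3. By minimality, it is adjacent to each of $x,a,b$. So $a$ and $b$ lie in one component of $J-\{x,y\}$. Any other component avoids $T$ and is adjacent to $x$, so it lies in $K-x$.

Both cases contradict minimality, which proves the claim.

Choose minimal fragments $K_1,K_2$ inside two different components of $J-T$, for some 2-vertex cut $T$. By the claim, they avoid $e$ and each other's cuts. Take a cycle of $J$ meeting both. It meets each $K_i$ in the interior of a single subpath. Apply (T2) to $K_i$ together with its two cut vertices, made adjacent, and replace that subpath by one with at least $d$ interior vertices.

The resulting cycle has two disjoint arcs, each with at least $d$ vertices and each avoiding $e$. By Lemma 6(ii), it contains all of $e$. As $r\ge3$, two vertices of $e$ lie in the same gap between these arcs. They are therefore joined by a subpath containing both arcs. Closing it with $e$ gives $c(e)\ge2d+2$, so $q(e)>k$, a contradiction.

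*Case 2: $|X|=k+1$.* Let $h$ be an exit from $X$. If $h$ labels an edge of $J$, call that edge $yy'$. Otherwise choose any $y\in h\cap X$. Choose distinct $u,v\in e\setminus\{y\}$.

It suffices to find a Hamilton path of $J-u$ from $v$ to a vertex of $h$ that does not use the label $h$. Prepending $u,e$ and leaving through $h$ then gives $q(e)>k$.

The graph $J-u$ has $k$ vertices and minimum degree at least $d\ge(k+1)/2$. By (T3), it has a Hamilton path $x_1\dots x_k$ with $x_1=v$ and $x_k=y$. We are done unless $x_{k-1}=y'$. In that case, if $y$ has two consecutive neighbours on $x_1\dots x_{k-2}$, move $y$ between them.

Otherwise, since $y$ has at least $\lfloor k/2\rfloor$ neighbours there, $k$ is odd and these neighbours are exactly $x_1,x_3,\dots,x_{k-2}$. The vertex $x_2$ has at least $(k+1)/2$ neighbours and is not adjacent to $y$. So it is adjacent to some $x_j$ with $j\ge4$ even. Then $x_1\,y\,x_{j-1}x_{j-2}\dots x_2\,x_jx_{j+1}\dots x_{k-1}$ is the required path. ∎

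If $k\ge r+3$, then $\frac1{k-1}\binom kr=\lambda(k)\frac k2\ge\frac{2k}3\ge d$. If $(r,k)\in\{(3,4),(3,5),(4,6)\}$, then $\binom d{r-1}=d$. In all these cases, Theorem 2 follows from Lemmas 7 and 8 with $D=d$, $\gamma=\gamma_r(k)$ and $\theta=0$.

### 3.6 The remaining case $k=r+2$, $r\ge5$

Here $\gamma_r(k)=k/2$. By Lemma 7, it suffices to show that there is no $\lfloor k/2\rfloor$-core.

Suppose there is one. By (T1) and Lemma 6, $G$ has a cycle $v_0v_1\dots v_k$ whose vertex set $U$ contains $e$ and whose vertices have degree at least 4 in $G$. Let $h_i=\eta(v_iv_{i+1})$, with indices modulo $k+1$. Since $r>|U|/2$, we may assume $v_0,v_1\in e$.

Call an edge of $H$ *spare* if it lies in $U$ and is neither $e$ nor any $h_i$. Call $v\in U$ *closed* if every exit from $U$ containing $v$ is one of the $h_i$. A closed vertex lies in at least two spare edges, namely the labels of its edges off the cycle. Their union misses at most two vertices of $U$.

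Consider an ordering $w_0,\dots,w_k$ of $U$ with $w_0,w_1\in e$. Suppose every pair $w_sw_{s+1}$ with $s\ge1$ is a cycle edge, except possibly one marked pair $w_j\mid w_{j+1}$ of closed vertices. We claim that there is a path on $U$ that starts with $e$, ends at $w_k$, and otherwise uses only spare edges and labels of unmarked pairs.

This is clear if no pair is marked, or if a spare edge contains the marked pair. Otherwise consider the $k-2\ge5$ indices $s\in\{1,\dots,k-1\}\setminus\{j\}$. For all but at most four of them, one spare edge contains $w_j,w_s$ and another contains $w_{j+1},w_{s+1}$. These edges are distinct, since neither contains the marked pair. Reversing the segment between the pairs $w_jw_{j+1}$ and $w_sw_{s+1}$ proves the claim.

Such a path cannot be extended. So $w_k$ is closed, and every unused $h_i$ containing $w_k$ lies in $U$. Choose $v_b\in e$ with $3\le b\le k-1$, which is possible as $r\ge5$. Apply this conclusion to the following orderings in turn.

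1. $v_0,v_1,\dots,v_k$ shows that $v_k$ is closed and $h_k\subseteq U$.
2. $v_1,v_0,v_k,\dots,v_2$ shows that $v_2$ is closed and $h_1\subseteq U$.
3. $v_0,\dots,v_j\mid v_k,\dots,v_{j+1}$, for $j=2,\dots,k-1$ successively, shows that $v_{j+1}$ is closed and $h_j\subseteq U$.
4. $v_1,v_b,\dots,v_2\mid v_{b+1},\dots,v_k,v_0$ shows that $v_0$ is closed and $h_0\subseteq U$.
5. $v_0,v_b,\dots,v_k\mid v_{b-1},\dots,v_1$ shows that $v_1$ is closed.

So $U$ has no exit, although $H$ is connected and $n>|U|$. This contradiction completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

Let $k=q(e)$.

**Part (b).** If $k=1$, then $H$ is a single edge and equality holds. Otherwise $n\ge r+1$.

If $k=2$, take an edge $h\ne e$ and a vertex $v\in e\setminus h$. An incidence path from $v$ to $h$ in $H-e$, preceded by $e$, would contradict Lemma 6(i). So $t\ge2$ in (2), and
$$|H|\le1+\frac{n-2}{r-1}\le\frac{2n}{r+1}. \tag{6}$$
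If $3\le k<r$, Theorem 2 gives
$$|H|\le1+\frac{(k-1)(n-1)}r\le\frac{kn}{r+1}, \tag{7}$$
and the last inequality is strict unless $n=r+1$.

Now let $k\ge r$. If $n=k+1$, then $|H|\le\binom nr=f_r(k)n$. If $n\ge k+2$, Theorem 2 and $\gamma_r(k)\ge1$ give $|H|\le\gamma_r(k)n$. It remains to check that $\gamma_r(k)\le f_r(k)$ outside the exceptional cases. For $k=r$ both sides are 1. For $k>r$,
$$\tfrac1{k-1}\tbinom kr\le\tfrac1{k+1-r}\tbinom kr=f_r(k).$$
For $r=3$, the inequality $\binom d2\le k(k-1)/6$ holds for odd $k\ge5$ and even $k\ge10$. For $r\ge4$ we may assume $d\ge r$, so $k\ge6$, and then
$$\frac{\binom d{r-1}}{\binom k{r-1}}=\prod_{i=0}^{r-2}\frac{d-i}{k-i}\le\frac{k+2}{8(k-1)}\,2^{4-r}\le\frac{2^{4-r}}5\le\frac1r .$$

**Part (a).** By the above, we may assume $r=3$, $k\in\{4,6,8\}$ and $n\ge k+2$. The relevant values are:

| $k$ | $f_3(k)$ | $\gamma_3(k)$ | $f_3(k+1)$ |
|---|---|---|---|
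| 4 | 2 | 3 | 10/3 |
| 6 | 5 | 6 | 7 |
| 8 | 28/3 | 10 | 12 |

If $p(e)>k$, Theorem 2 suffices. So suppose $p(e)=k$. Put $D=k/2$ and $\gamma=f_3(k)$, and let $X$ be a $D$-core.

If $|X|\ge k+2$, then (T1) gives a cycle of length at least $k+2$, whose vertex set contains $e$. Using $e$ as a chord or in place of a cycle edge, we get a path through $e$ and all vertices of the cycle. This contradicts $p(e)=k$.

So $|X|=k+1$. By Lemma 8, $G[X]$ is not complete, and (5) gives $\omega(X)\le\binom{k+1}3-1=\gamma|X|-1$. Lemma 7 with $\theta=\gamma-1$ now gives $|H|\le\gamma n$.

**Sharpness.** The three exceptions occur by the table and the last construction of Section 3.1. For $r=2$, join a clique of order $a\ge2$ to $n-a$ independent vertices. An edge of the clique has $f_2(p(e))\le a-\frac12$, whereas $|H|/n\to a$. ∎

## 5. Proofs of Theorems 3 and 4

Every component listed in Theorem 3, with $N$ vertices and $m$ edges, has $q(e)\le\min\{m,N-1\}$ and $m=Nf_r(\min\{m,N-1\})$. It therefore contributes at least $N$ to the sum. Isolated vertices contribute nothing. So it remains to prove the inequality, and the necessity of the equality conditions, for connected $H$ with at least one edge.

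### 5.1 Theorem 3 for graphs

We show that a connected graph satisfies $\sum_e2/q(e)\le n$, with equality only if it is complete. For $K_2$ equality holds. In a tree with $n\ge3$, every edge has $q(e)\ge2$, so the sum is at most $n-1$.

Suppose the graph has a Hamilton cycle $0,1,\dots,n-1$, with labels modulo $n$. Every edge, together with the longer arc between its ends, forms a cycle. Hence $q(e)\ge n/2$.

Let $\sigma$ be the permutation $\{i,j\}\mapsto\{i+1,j+1\}$ of the pairs. If both $e=ij$ and $\sigma(e)$ are edges, then $q(e)=n-1$. This is clear for a cycle edge, and for a chord we use the path
$$i,\ j,\ j-1,\dots,i+1,\ j+1,\ j+2,\dots,i-1.$$
If $\sigma(e)$ is a non-edge, then $2/q(e)\le4/n<4/(n-1)$, and we split this term equally between $e$ and $\sigma(e)$. Every pair now carries at most $2/(n-1)$. So the sum is at most $n$, and it is smaller if there is a non-edge.

Finally, suppose a longest cycle $C$ has length $c<n$. An edge with an end outside $V(C)$ starts a path that reaches $C$ and goes around it, so $q(e)\ge c$. By (T4), these edges contribute at most $n-c$. By the Hamiltonian case, the edges inside $V(C)$ contribute at most $c$. Equality would require $V(C)$ to be a clique all of whose edges have $q(e)=c-1$. This is impossible, because $V(C)$ has an exit. ∎

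### 5.2 Transfer from graphs to hypergraphs

The next lemma is a variant of a clique inequality of Kirsch and Nir [11]. For a clique $T$ in a graph, let $\pi(T)$ be the maximum length of a path that uses an edge inside $T$.

**Lemma 9.** For $t\ge2$, the $t$-cliques of an $N$-vertex graph satisfy $\sum_T t\big/\binom{\pi(T)}{t-1}\le N$.

*Proof.* We use induction on $N$. We may assume that the graph is connected, has a $t$-clique, and has $N\ge3$. Take a longest path, of length $L$.

If both ends have degree greater than $L/2$, the usual crossing argument gives a cycle on the vertices of the path. By connectivity it is a Hamilton cycle. Then every edge lies in a Hamilton path, and the sum is at most $t\binom Nt/\binom{N-1}{t-1}=N$.

Otherwise an end $v$ has degree at most $L/2$. By rotation, every edge at $v$ lies in a path of length $L$. So the cliques containing $v$ contribute at most $t\binom{\lfloor L/2\rfloor}{t-1}/\binom L{t-1}\le t2^{1-t}\le1$. Delete $v$, which cannot increase any $\pi(T)$, and apply induction. ∎

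**Lemma 10 (transfer).** Let $r\ge3$. For any weights $w:H\to[0,\infty)$ there is an $H$-labelled graph $(G,\eta)$ with
$$\sum_{e\in H}\frac{w(e)}{\lambda(\hat c(e))}\le\sum_{xy\in E(G)}w(\eta(xy)).$$

*Proof.* For $F\subseteq H$, let $\nu(F)$ be the maximum number of edges of an $F$-labelled graph. We first show that
$$\sum_{e\in F}\frac1{\lambda(\hat c(e))}\le\nu(F), \tag{8}$$
where $\hat c$ is computed in $H$. Apply Lemma 5 to $F$. Each label of a red edge contributes at most 1. Let $F_0$ consist of the other edges of $F$, and let $B$ be the blue graph. It suffices to show that $F_0$ contributes at most $|E(B)|$. We count in neighbourhoods, as in [13, 16].

Fix a vertex $z$, and let $z\in e\in F_0$. Then $e-z$ is an $(r-1)$-clique of $B[N_B(z)]$. Adding $z$ to a path that attains $\pi(e-z)$ in this graph gives a blue cycle of length $\pi(e-z)+2$ using a pair inside $e$. Either $e$ is already a label on this cycle, or it can replace the label of that pair. Hence $\hat c(e)\ge\pi(e-z)+2$, and Lemma 9 gives
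$$\sum_{e\in F_0,\ e\ni z}\frac{r-1}{\binom{\hat c(e)-2}{r-2}}\le\deg_B(z).$$
Summing over $z$ and dividing by 2 proves (8).

The function $\nu$ is the rank function of a transversal matroid on $H$. Order $H$ by decreasing weight. The greedy algorithm gives a labelled graph that uses exactly $\nu(F)$ labels from every initial segment $F$. The lemma follows from (8) by summation by parts. ∎

**Proof of Theorem 4.** We have $(s-1)/\binom sr=2/(s\lambda(s))$. Apply Lemma 10 with $w=2/\hat c$. Since $\hat c(\eta(xy))\ge\max\{c_G(xy),2\}$, the result follows from (T5). ∎

### 5.3 Theorem 3 for $r\ge3$

Let $k=\min_eq(e)$.

*Suppose $k\le r$.* By Theorem 1(b), the sum is at most $|H|/f_r(k)\le n$. Equality forces $|H|=f_r(k)n$ and $q(e)=k$ for every edge, so no path is longer than $k$.

- If $k=1$, then $H$ is a single edge.
- If $k=2$, equality in (6) means that $H-e$ has two components. Two vertices of $e$ lie in the same component, so $H$ has a cycle. By Lemma 6(i), applied to every edge, this cycle has length 2 and there is no further edge. Thus $|H|=2$ and $n=r+1$.
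- If $3\le k<r$, then (7) gives $n=r+1$ and $|H|=k$.
- If $k=r$, then $|H|=n$, and (T7) gives a cycle longer than $r$. As no path is longer than $r$, the cycle has length $r+1$ and its vertex set has no exit. So $n=r+1$ and $H$ is complete.

*Suppose $k>r$.* Then $\hat c(e)\le q(e)+1$ for every edge, and $f_r(q)=\lambda(q+1)\,q/2$. Lemma 10 with $w=2/q$, followed by the graph case, gives
$$\sum_{e\in H}\frac1{f_r(q(e))}\le\sum_{e\in H}\frac{2}{q(e)\lambda(\hat c(e))}\le\sum_{xy\in E(G)}\frac2{q_H(\eta(xy))}\le\sum_{xy\in E(G)}\frac2{q_G(xy)}\le n.$$

Suppose equality holds. Then every component $K$ of $G$ is a complete graph with at least one edge, and its labels satisfy $q_H=|K|-1>r$. If $K$ had an exit $h$, we could take a Hamilton path of $K$ that ends in $h$ and avoids the label $h$, and extend it through $h$. This would contradict $q_H=|K|-1$.

So $G=K_n$. Every edge $e$ of $H$ then starts a spanning path: begin with the pair that $e$ labels, or with any pair in $e$ if it labels none. Equality therefore gives $|H|=nf_r(n-1)=\binom nr$, and $H$ is complete. ∎
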